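# Small-scale return maps at grazing-sliding with any number of fast variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading-order return map at a grazing-sliding bifurcation of a Filippov system coupled to a stable fast subsystem, for any number of slow and fast variables. The fast dynamics enters only through its step response. If the perturbation makes sliding repelling, the limit map is generically a sawtooth. If sliding stays attracting, there is essentially no restriction: every smooth interval map can be approximated, with any number of derivatives, by passing the switching signal of a given planar system through a stable linear filter. Two fast variables suffice to create a horseshoe next to an arbitrarily strongly attracting orbit. For passive fast subsystems, in contrast, an attracting planar orbit stays stable.

## 1 Introduction

A Filippov system follows one smooth vector field on each side of a switching manifold $\{h=0\}$, and slides along this manifold where both fields point toward it [3]. Such models of friction or relay control usually omit fast stable degrees of freedom. Restoring them gives
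$$
\dot x=f_++\lambda(f_--f_+),\qquad \varepsilon\dot y=g,\qquad 
\lambda\in\begin{cases}\{0\}&h>0,\\ [0,1]&h=0,\\ \{1\}&h<0.\end{cases}\tag{1}
$$
Here $x\in\mathbb R^n$, $y\in\mathbb R^m$, and $f_\pm,g,h$ are $C^\infty$ functions of $(x,y,\mu,\varepsilon)$. The *reduced* system is obtained by setting $\varepsilon=0$ and replacing $y$ by a stable zero $y_0(x,\mu)$ of $g$. We call its switching function $h_0$.

For smooth systems this reduction is justified by Fenichel's theory [5,7]. Fridman [6] proved persistence of stable sliding periodic orbits when $h$ does not depend on $y$. Sieber and Kowalczyk [16] showed that otherwise the dynamics near a grazing orbit can change. They proved that the sign of $\partial_xh\,(f_--f_+)$ decides whether the return map is continuous. They also identified the scales $\varepsilon^2$ and $\varepsilon$, and expanded the map for an example with $n=2$, $m=1$. They left open the form of the map for $m>1$, where a trajectory can meet the switching manifold repeatedly. They further asked whether mechanical structure protects sliding.

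Kowalczyk and Sieber [8] later treated general $n$ and $m$ at interior points of the reduced sliding region, which excludes grazing. They classified the switching geometries, bounded the deviation from sliding in the repelling case, and noted that the perturbed sliding flow can be unstable. Chaos at grazing has been proved for hysteretic regularizations [1,9].

We derive the return map at grazing in all dimensions, with error bounds (Theorem 1), and determine which maps occur (Theorem 2). We then give conditions on the transfer function of the fast subsystem that force small-scale instability (Theorem 3) or exclude it (Theorem 4). For $m=1$ our formulas also correct the expansions in [16].

Section 2 introduces three limit problems through a simple example. Section 3 states the general result, and Section 4 applies it to the example of [16]. Section 5 describes the dynamics with several fast variables, and Section 6 concludes. The proofs are in the appendices.

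## 2 Simple example: memory in the switching signal

Let $A$ be a Hurwitz matrix, $b$ a column vector and $c$ a row vector. Any reduced system can be perturbed by leaving $f_\pm$ unchanged and measuring $h_0$ through the filter
$$
\varepsilon\dot y=A\,(y+b\,h_0(x)),\qquad h=h_0(x)+c\,(y+b\,h_0(x)).\tag{2}
$$
Its step response and transfer function are
$$
k(t)=1+c\,e^{At}b,\qquad K(\sigma)=\sigma\int_0^\infty e^{-\sigma t}k(t)\,dt.\tag{3}
$$
We write $\theta=k(0)$, so that $K(0)=1$ and $K(\infty)=\theta$.

Take a scalar $x$ with $\dot x=\beta t+\lambda$, $\beta>0$ and $h_0=x$. After transients have decayed and time has been shifted,
$$
h(t)=\tfrac12\beta t^2-\text{const}+\int_{-\infty}^t k\big((t-t')/\varepsilon\big)\lambda(t')\,dt'.
$$
The constant is the *depth* that the trajectory would reach without switching, and $\int\lambda$ is the *impulse* that switching delivers. After rescaling, the impulse is a function $I(p)$ of the depth $p$. In the reduced system $I(p)=\max(p,0)$.

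We now define $I$ in three cases, writing $(k*\nu)(\tau)=\int_{-\infty}^\tau k(\tau-\tau')\nu(\tau')\,d\tau'$. In each case $I(p)=0$ for $p\le0$, and negative depths count as regular.

**Case 1: $\theta>0$ (sliding).** Seek a locally integrable $\nu$, vanishing for large negative $\tau$, such that
$$
H(\tau)=\tfrac12\tau^2-p+(k*\nu)(\tau)\ge0,\qquad \nu\ge0,\qquad \nu H=0.\tag{4}
$$
The solution is unique (Appendix A.2), and we put $I(p)=\int\nu\in[0,\infty]$. The depth $p$ is *regular* if $\{H=0\}$ consists of finitely many disjoint intervals $[\tau_i^-,\tau_i^+]$ with
$$
H'(\tau_i^--0)<0,\qquad \nu>0\text{ on }[\tau_i^-,\tau_i^+),\qquad \nu(\tau_i^+)=0>\nu'(\tau_i^+-0).
$$
Problem (4) is a convolution complementarity problem in the sense of Stewart [17]. Szalai [18] uses related memory kernels for friction.

**Case 2: $\theta<0$ (bursts).** The *burst* is the solution of $H=k*\lambda$ with $\lambda=0$ for $\tau<0$, $\lambda=1$ for small $\tau>0$, and the switching rule of (1) afterwards. It is *transversal* if $H$ reaches each of its positive zeros with non-zero velocity. It then switches finitely often (Appendix A.3). With $S=\int\lambda$ we put
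$$
I(p)=S\lceil p/S\rceil\qquad(p>0).\tag{5}
$$
The depth $p>0$ is regular unless it is a multiple of $S$.

**Case 3: $\theta=0<k'(0)$ (impacts).** Define recursively
$$
H(\tau)=\tfrac12\tau^2-p+\sum_{\tau_i<\tau}J_i\,k(\tau-\tau_i),\qquad J_i=-\frac{2H'(\tau_i-0)}{k'(0)},\tag{6}
$$
where $\tau_1<\tau_2<\dots$ are the zeros of $H$. The depth $p$ is regular if there are finitely many zeros and all $J_i>0$. Then $I(p)=\sum J_i$.

## 3 Limit return maps of grazing-sliding events

We make the following assumptions on (1).

- **(H1)** The matrix $\partial_yg$ is Hurwitz on the graph of $y_0$.
- **(H2)** At $\mu=0$ the reduced field $f_+$ has a periodic orbit on which $h_0>0$, except at one point $x_*$. There $h_0=0$, the second derivative $\beta$ of $h_0$ along the orbit is positive, and $\partial h_0\,d>0$ for $d=f_--f_+$. We scale $h$ so that $\partial h_0\,d=1$.
- **(H3)** The non-trivial Floquet multipliers differ from $1$. The minimum of $h_0$ over the continuation of the orbit has non-zero derivative in $\mu$.

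The full system then has a grazing orbit at some $\mu_\varepsilon=O(\varepsilon)$. Define $k$ by (3) with
$$
A=\partial_yg,\qquad b=A^{-1}\partial_xg\,d,\qquad c=\partial_yh,
$$
evaluated at the grazing point for $\mu=\varepsilon=0$. Since $\partial h_0=\partial_xh-cA^{-1}\partial_xg$, we have $\theta=\partial_xh\,d$. This is the quantity whose sign is tested in [16].

Appendix A.1 constructs coordinates $(w,z)\in\mathbb R^{n-1}\times\mathbb R^m$ on a cross-section placed shortly before $x_*$. The grazing orbit passes through the origin, and $z=0$ is the slow manifold. The coordinate $w_1$ is the minimum of $h$ that the trajectory through $(w,0)$ would reach without switching. Let $w\mapsto Mw+\mu w_*$ be the linearized return map of the reduced field $f_+$. Let $v$ be the $w$-component of $d$, so that $v_1=1$. We rescale by
$$
w=\ell\xi,\qquad z=\ell\zeta,\qquad \mu=\mu_\varepsilon+\ell q,\qquad 
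\ell=\begin{cases}\beta\varepsilon^2&\theta\ge0,\\ \varepsilon&\theta<0,\end{cases}
$$
and denote the rescaled return map of (1) by $P_\varepsilon$.

**Theorem 1 (Limit return maps).** *Assume (H1)–(H3), with any $n\ge2$ and $m\ge1$. Fix $r\ge1$ and a compact set $\mathcal K$ of points $(\xi,\zeta,q)$. Write $p=-\xi_1$ and*
$$
P_0(\xi,\zeta)=\big(M[\xi+I(p)\,v]+q\,w_*,\ 0\big).\tag{7}
$$
*In each of the following cases $P_\varepsilon$ is single-valued and continuous on $\mathcal K$ for small $\varepsilon>0$.*

**Case 1.** *Let $\theta>0$. Then $I:\mathbb R\to[0,\infty]$ is continuous. Suppose that $I(p)<\infty$ on $\mathcal K$. Then $P_\varepsilon=P_0+O(\varepsilon)$ uniformly on $\mathcal K$. If all depths in $\mathcal K$ are regular, the estimate holds in $C^r$.*

**Case 2.** *Let $\theta<0$, let the burst be transversal, and let all depths in $\mathcal K$ be regular. Then $P_\varepsilon=P_0+O(\sqrt\varepsilon)$ in $C^r$. Transversality always holds for $m=1$. Among all kernels (3) with $\theta<0$ and $m$ arbitrary, it is open and dense in the uniform $C^1$ topology.*

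**Case 3.** *Let $\partial_xh\equiv0$ and $k'(0)>0$, and let all depths in $\mathcal K$ be regular. Then $P_\varepsilon=P_0+O(\varepsilon)$ in $C^r$. All small $p>0$ are regular, and for them $I(p)=2\sqrt{2p}/k'(0)$.*

Case 3 describes a switch that reads only fast variables, and lies outside the dichotomy of [16]. It shows that a first-order sensor lag turns the piecewise linear grazing-sliding map into Nordmark's square-root map [12].

For $n=2$ the matrix $M$ is the multiplier $\rho>0$, and by (H3) we can scale $\mu$ so that $w_*=-1$. In terms of the depth, (7) becomes
$$
F(p)=\rho\,[\,p-I(p)\,]+q.\tag{8}
$$

In Case 2 the whole fast subsystem affects the limit only through the number $S$. If $n=2$, $\rho<1$ and $q\ge0$, the variable $\phi=(I(p)-p)/S\in[0,1)$ evolves by
$$
\phi\mapsto\rho\phi-q/S \pmod 1 .
$$
This is a contracted rotation, whose rotation number is a devil's staircase (see [10]). The staircase therefore repeats with period $S$ in $q$. By $C^1$ convergence, every periodic orbit of (8) that avoids the discontinuities gives an attracting periodic orbit of (1).

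## 4 Return maps for the Hopf example

In the example of [16], $f_+$ is the Hopf normal form with frequency $\omega$, and
$$
f_-=(1,0),\qquad h=\theta x_1+(1-\theta)y+1,\qquad \varepsilon\dot y=\varepsilon f_{+,1}+x_1-y .
$$
Thus $k(t)=1-(1-\theta)e^{-t}$ and $\beta=\omega^2$. The limiting discontinuity mapping is $\xi\mapsto\xi+I(-\xi)$.

For $\theta<0$ the burst starts with $H=\tau-(1-\theta)(1-e^{-\tau})$. This strictly convex function has one positive zero $S$, which is simple. Afterwards $H=S(1-e^{S-\tau})>0$. So the burst is transversal, and the mapping for $\xi<0$ is $\xi\bmod S$.

For $0<\theta<1$ let $Z$ be the convolution of $e^{-t}$ with $\nu$. During sliding, (4) gives $\theta\nu=-\tau-(1-\theta)Z$ and $\theta Z'=-Z-\tau$. Sliding starts at $\tau=-\sqrt{2p}$ with $Z=0$. It ends after a time $t$, at $\tau=-(1-\theta)Z=:-\chi$. Solving the linear equation gives
$$
\chi=(1-\theta)\frac{\theta-(\theta+t)e^{-t/\theta}}{\theta+(1-\theta)e^{-t/\theta}},\qquad \sqrt{2p}=t+\chi,\qquad I(p)-p=\chi-\tfrac12\chi^2 .
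$$
A time $t'$ later we have $H'=t'-\chi(1-e^{-t'})>0$, so there is no further contact.

In these units, Lemma 3 of the arXiv version of [16] has $S$ in place of $\xi\bmod S$, and $\chi$ in place of $\chi-\chi^2/2$. The difference arises in the map $\Pi_3$ of its Appendix B. That map holds the coordinate $\xi_1$ fixed to leading order, whereas the flow conserves $\xi_1-\xi_2^2/2$ (in the notation used there). The jump $S$ and the one-sided slope $1-1/\theta$ at $\xi=0$ found in [16] are unaffected.

## 5 Small-scale dynamics with several fast variables

### 5.1 Every impulse law occurs

Continuity of the return map might suggest that Case 1 is the tame one. In fact, up to arbitrarily small errors, $I\ge0$ is the only constraint at positive depths.

**Theorem 2 (Universality).** *Fix a reduced system satisfying (H2) and (H3). Let $\varphi>0$ be a smooth function on $[p_1,p_2]\subset(0,\infty)$, and let $r\ge1$ and $\eta>0$. There are $m$ and $c_1,\dots,c_m\in\mathbb R$ such that the perturbation*
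$$
\varepsilon\dot y_j=j\,(h_0(x)-y_j),\qquad h=h_0(x)+\sum_{j=1}^m c_j\,(h_0(x)-y_j)\tag{9}
$$
*has $\theta>0$, all depths in $[p_1,p_2]$ are regular, and $\|I-\varphi\|_{C^r[p_1,p_2]}<\eta$.*

*If $n=2$, then for every smooth $\Phi:[p_1,p_2]\to\mathbb R$ one can choose (9) and $q$ so that, for all small $\varepsilon$, the return map is $\eta$-close in $C^r$ to $(p,\zeta)\mapsto(\Phi(p),0)$ on $[p_1,p_2]\times\{|\zeta|\le1\}$.*

Attracting periodic orbits and horseshoes survive such errors [11]. Hence any planar grazing-sliding orbit, however stable, can acquire any finite collection of attracting orbits with prescribed periods, together with arbitrarily large entropy. For comparison, the infinitely many attractors found by Simpson [14] occur in a specially chosen three-dimensional Filippov system. Here the reduced system is planar and given, and only the sensor is chosen.

### 5.2 Positive zeros of the transfer function

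**Theorem 3 (Amplification and chaos).** *Assume (H1)–(H3), $\theta>0$, and $K(\sigma)=0$ for some real $\sigma>0$.*

1. *$I(p)=\infty$ for all $p>1/(2\sigma^2)$.*
2. *Fix $(\xi,\zeta,q)$ with $p>1/(2\sigma^2)$. For small $\varepsilon$ the trajectory, which starts $O(\varepsilon^2)$ from the grazing orbit, returns with $\varepsilon/C\le|w|\le C\varepsilon$, where $C$ is independent of $\varepsilon$.*
3. *If $n=2$ and $q>1/(2\sigma^2)$, then, whatever the multiplier $\rho$, the map $P_\varepsilon$ has for all small $\varepsilon$ a compact invariant set with entropy at least $\log\frac{1+\sqrt5}2$.*

Because $K(0)=1$ and $K(\infty)=\theta$, the sign of $\theta$ detects only the parity of the number of positive zeros. For example,
$$
k(t)=1-6e^{-t}+6e^{-2t},\qquad K(\sigma)=\frac{(1-\sigma)(2-\sigma)}{(1+\sigma)(2+\sigma)}
$$
has $m=2$ and $\theta=1$, the value for an ideal sensor. Yet every planar grazing-sliding bifurcation perturbed by this filter has a horseshoe for $q>1/8$. The zeros are simple, so the effect is robust. For $m=1$ and $\theta>0$ there is no positive zero.

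### 5.3 Passive fast subsystems

We call the fast subsystem *passive* if $K(\sigma)/\sigma$ is positive real, that is,
$$
\int_0^\infty(k(t)-1)\cos\omega t\,dt\ge0\quad\text{for all real }\omega.\tag{10}
$$

**Theorem 4 (Stability under passive perturbations).** *Assume (H1)–(H3) and (10). Then $\theta\ge1$, $I$ is finite, and $p\mapsto p-I(p)$ has Lipschitz constant at most $1$.*

*If moreover $n=2$, $\rho<1$ and $R>|q|/(1-\rho)$, then for small $\varepsilon$ the map $P_\varepsilon$ sends $\{|\xi|,|\zeta|\le R\}$ into itself with Lipschitz constant at most $\rho+O(\varepsilon)$. Hence a single periodic orbit attracts this whole set exponentially.*

In a friction problem $h$ is a relative velocity, and $\lambda$ measures the change in the contact force. So $K(\sigma)/\sigma$ is the rescaled driving-point mobility at the contact, which is positive real for a passive linear structure. For such structures Case 2 is impossible, which answers the question in [16] for this class. The belt-driven oscillator of [16], with mass ratio $\gamma$, has $k(t)=1+\gamma e^{-t}$ and satisfies (10). Its grazing orbit has $\rho>1$, so only the first part of the theorem applies to it.

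## 6 Conclusion

At grazing, a stable fast subsystem of any dimension acts through its step response. Where it destroys sliding, the generic leading-order effect is a sawtooth. Where it preserves sliding, the effect can be arbitrary, so a stability statement needs further structure such as passivity.

Our results concern windows of size $\varepsilon^2$ or $\varepsilon$. They do not cover non-transversal bursts, non-regular depths in Cases 2 and 3, or the remaining degenerate cases with $\theta=0$. In Theorem 2 the dimension, the gains and the admissible range of $\varepsilon$ depend on the target map.

## Appendix A. Proof of Theorem 1

In this appendix "smooth" means differentiable to a sufficiently high finite order. Constants $C$ are independent of $\varepsilon$.

### A.1 Coordinates and a priori bounds

We use the Fenichel normal form [5,7]. Under (H1) there are coordinates $(\tilde x,z)$ near the periodic orbit in which (1) with $\lambda\equiv0$ reads
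$$
\dot{\tilde x}=\tilde f(\tilde x),\qquad \varepsilon\dot z=\tilde A(\tilde x,z)\,z.
$$
The coordinates and coefficients depend smoothly on $(\mu,\varepsilon)$, and $(\tilde x,z)=(x,y-y_0)$ at $\varepsilon=0$. The value $\mu_\varepsilon$ exists and is smooth in $\varepsilon$ by (H3) and the implicit function theorem.

Let $\tilde h$ be the restriction of $h$ to $z=0$. Since $\beta>0$, the hypersurface $\{\partial\tilde h\,\tilde f=0\}$ is transversal to $\tilde f$ near $x_*$. The restriction of $\tilde h$ to it has non-zero differential, because $\partial\tilde h$ is non-zero and annihilates $\tilde f$. Choose coordinates $w$ on it with $w_1=\tilde h$, and with $w=0$ on the grazing orbit at $\mu_\varepsilon$. Let $s$ be the flow time from this hypersurface. Then (1) becomes
$$
\dot s=1+\lambda\tilde v_0,\quad \dot w=\lambda\tilde v,\quad \dot z=\varepsilon^{-1}\tilde Az+\lambda\tilde b,\qquad h=w_1+\tfrac12\tilde\beta s^2+\tilde cz.\tag{A.1}
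$$
The coefficients are smooth in $(s,w,z,\mu,\varepsilon)$. At the origin they take the values $v_0,v,A,b,\beta,c$; in particular $b=-\partial_xy_0\,d$.

Choose an inner product, $\alpha>0$, and a neighbourhood with $|s|\le s_0$ in which
$$
\tilde v_1\ge\tfrac12,\qquad \tilde\beta\ge\tfrac12\beta,\qquad \langle z,\tilde Az\rangle\le-\alpha|z|^2.
$$
Our cross-section is $s=-s_0$. Consider any solution starting there at $t=0$ with $w,z,\mu=O(\varepsilon)$, and put $\mathcal N(t)=\int_0^t\lambda$. Since $\frac{d}{dt}|z|\le-\alpha|z|/\varepsilon+C\lambda$,
$$
|z(t)|\le e^{-\alpha t/\varepsilon}|z(0)|+C\min(\varepsilon,\mathcal N(t)),\qquad h\ge w_1(0)+\tfrac14\beta s^2-C|z|.\tag{A.2}
$$
If $\lambda>0$ then $h\le0$, so $w_1\le C\varepsilon$ and $s^2\le C\varepsilon$. As $\dot w_1\ge\lambda/2$, it follows that
$$
\mathcal N,\ |w|,\ |z|\le C\varepsilon,\qquad s=t-s_0+O(\varepsilon).\tag{A.3}
$$
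So the solution reaches $s=s_0$.

On a stretch of duration $t_1$ with $\lambda=0$, the variable $z$ does not influence $\tilde x$. By the variational equations, the final value of $z$ and its derivatives with respect to data and parameters are $O(\varepsilon^{-C}e^{-\alpha t_1/(2\varepsilon)})$. If $t_1\ge\sqrt\varepsilon/C$, this is smaller than every power of $\varepsilon$, and we call such terms *negligible*.

From $s=s_0$ around to $s=-s_0$ we have $h>0$. In rescaled coordinates this passage is
$$
(\xi,\zeta)\mapsto(M\xi+qw_*+O(\varepsilon),\ \text{negligible})
$$
in $C^r$. It remains to show that the local passage changes $\xi$ by $I(p)v$, up to the stated errors.

### A.2 The case $\theta>0$

**The limit problem.** Put $N(\tau)=\int_{-\infty}^\tau\nu$, so that $k*\nu=\theta N+k'*N$. By Skorokhod's reflection formula [15], (4) is equivalent to
$$
\theta N(\tau)=\max_{\tau'\le\tau}\big[p-\tfrac12\tau'^2-(k'*N)(\tau')\big]_+ .
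$$
On bounded intervals this fixed-point problem is a contraction in the supremum norm with weight $e^{-L\tau}$, for $L$ large. So $N$ exists, is unique and depends continuously on $p$. It is locally Lipschitz because the expression in brackets is $C^1$.

As a supremum of the continuous functions $p\mapsto N(T)$, the function $I$ is lower semicontinuous. Suppose $I(p_0)<\infty$. The bound
$$
H\ge\tfrac12\tau^2-p-\|k\|_\infty N(\tau)\tag{A.4}
$$
excludes contact after a common time $T$ for all $p$ near $p_0$. Thus $I=N(T)$ near $p_0$, and $I$ is continuous.

**The rescaled system.** Put $t=s_0+\varepsilon\tau$, $s=\varepsilon\tau+\ell\xi_0$, $h=\ell H$, $\lambda=\beta\varepsilon\nu$ and $X=(\xi_0,\xi,\zeta)$. Then (A.1) reads
$$
X'=\mathbf AX+\nu\mathbf b+\varepsilon(R_0+\nu R_1),\qquad H=\tfrac12\tau^2+\mathbf cX+\varepsilon R_2.\tag{A.5}
$$
Here $\mathbf AX=(0,0,A\zeta)$, $\mathbf b=(v_0,v,b)$, $\mathbf cX=\xi_1+c\zeta$, and the $R_i$ are smooth in $(\tau,X,q,\varepsilon)$. Since $\mathbf ce^{\mathbf At}\mathbf b=k(t)$, setting $\varepsilon=0$ and starting with $\zeta=0$ gives (4). Differentiation gives
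$$
H'=U+\nu\Theta,\qquad U=\tau+\mathbf{cA}X+O(\varepsilon),\qquad\Theta=\theta+O(\varepsilon),\tag{A.6}
$$
with $U$ and $\Theta$ smooth.

By (A.2) we can fix $T$ with two properties. There is no contact for $\tau\le-T$. There is also none for $\tau\ge T$, provided that $N(T)\le\max_{\mathcal K}I+1$. At $\tau=-T$ the value of $\zeta$ is negligible.

**Comparison of solutions.** Suppose that $|\tau|\le T$ and $X$ stays in a fixed ball. Where $H<0$ we have $\nu=1/(\beta\varepsilon)$, so $H'>0$ for small $\varepsilon$. Hence $H\ge0$ and $\nu H=0$. Almost everywhere on $\{H=0\}$ we have $\nu=-U/\Theta$, so $\nu$ is bounded.

Take two such solutions with parameters $\varepsilon_1,\varepsilon_2\in[0,\varepsilon]$, and denote differences by $\Delta$. Write $\Delta H'=\theta\Delta\nu+\mathcal R$. By (A.6),
$$
|\mathcal R|\le C(|\Delta X|+|\Delta\varepsilon|+|\Delta q|)+C\varepsilon|\Delta\nu|.
$$
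If $\Delta H>0$, then $\nu_1=0$ and so $\Delta\nu\le0$. The case $\Delta H<0$ is symmetric. Almost everywhere on $\{\Delta H=0\}$ we have $\Delta H'=0$. In all three cases
$$
\theta|\Delta\nu|+|\Delta H|'\le|\mathcal R|,
$$
an inequality familiar from the play operator of hysteresis [2]. We integrate it, absorb the term $C\varepsilon|\Delta\nu|$, and apply Gronwall's inequality with (A.5). The result is
$$
\sup_{[-T,T]}|\Delta X|+\int_{-T}^T|\Delta\nu|\le C\big(|\Delta X(-T)|+|\Delta\varepsilon|+|\Delta q|\big).\tag{A.7}
$$

Now let the second solution be that of (4), and choose a ball containing it in its interior. By (A.7) the first solution cannot leave the ball. Hence $N(T)=I(p)+O(\varepsilon)$, and $\xi$ changes by $I(p)v+O(\varepsilon)$. Taking $\varepsilon_1=\varepsilon_2$ gives uniqueness and continuity.

**Regular depths.** The limit solution alternates finitely often between the two smooth fields given by $\nu=0$ and $\nu=-U/\Theta$. Sliding starts at simple zeros of $H$ and ends at simple zeros of $U$. By the implicit function theorem these times depend smoothly on $(X(-T),q,\varepsilon)$. The strict inequalities between them persist. Just after an exit this holds because $H'=U$ and $U'>0$. So $X(T)$ is smooth in $(X(-T),q,\varepsilon)$ up to $\varepsilon=0$, which gives the $C^r$ estimate.

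### A.3 The case $\theta<0$

**The burst.** Since $H\ge\int_0^\tau\lambda-\|k-1\|_{L^1}$, we have $S\le\|k-1\|_{L^1}$. Moreover $H'=\theta\lambda+k'*\lambda$. On each excursion into $H<0$, the function $k'*\lambda$ must rise from a value $\le0$ to a value $\ge|\theta|$. Its Lipschitz constant is at most $|k'(0)|+\|k''\|_{L^1}$. So the number of excursions is at most
$$
\|k-1\|_{L^1}\big(|k'(0)|+\|k''\|_{L^1}\big)/|\theta|.\tag{A.8}
$$
After the last one, $H\to S>0$. Because $\theta<0$, a zero reached with non-zero velocity is crossed, and the continuation is unique.

**Convergence.** Put $\delta=\sqrt\varepsilon$, $s=\delta\bar s$ and $h=\varepsilon H$. In the time $t/\varepsilon$, system (A.1) is
$$
\bar s'=\delta(1+\lambda\tilde v_0),\quad \xi'=\lambda\tilde v,\quad \zeta'=\tilde A\zeta+\lambda\tilde b,\qquad H=\xi_1+\tfrac12\tilde\beta\bar s^2+\tilde c\zeta .
$$
The coefficients are smooth in $(\bar s,\xi,\zeta,q,\delta)$ and constant at $\delta=0$.

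If $p<0$ there is no contact. If $p>0$, the first zero of $H$ is at $\bar s=-\sqrt{2p/\beta}+O(\delta)$. It is simple with respect to $\bar s$, and $\zeta$ is negligible there. At this point $H'=\delta(\beta\bar s+O(\delta))<0$ for $\lambda=0$, and $H'=\theta+O(\delta)<0$ for $\lambda=1$. So the solution crosses.

For a fixed time $T$ it is now a regular perturbation of the burst. All switchings are transversal, so the final state depends smoothly on the entry point and on $(q,\delta)$. In particular, $\xi$ changes by $Sv+O(\delta)$ in $C^r$, and $\xi_1+\frac12\tilde\beta\bar s^2$ becomes $S+O(\delta)$.

Choose $T$ so large that the burst has finished and $|\tilde c\zeta|\le S/4$ during the following free motion. No contact is then possible until $\bar s$ has advanced by an amount independent of $\delta$. By that time $\zeta$ is negligible again. The argument therefore repeats with depth $p-S+O(\delta)$. The depth becomes negative after exactly $\lceil p/S\rceil$ bursts, which gives (5).

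**Genericity.** The case $m=1$ is, up to a time scaling, the computation in Section 4. Openness follows from the implicit function theorem and $H\to S>0$.

For density, let $\tau_*$ be the first positive zero reached with zero velocity. Take $\eta>0$ so that $3\eta$ is less than the first positive zero, and no zero lies in $[\tau_*-2\eta,\tau_*)$. Add to $k$ a smooth bump with small integral $\gamma$, supported in $(\tau_*-2\eta,\tau_*-\eta)$. This leaves the earlier switchings unchanged. Near $\tau_*$ it adds the constant $\gamma$ to $H$, continued without switching.

Choose the sign of $\gamma$ so that the zero occurs earlier. By Sard's theorem we may also take $-\gamma$ to be a regular value. This gains one transversal switching, and by (A.8) finitely many such steps give a transversal burst. Finally, cut off $k-1$ at large $t$ and approximate by exponential sums, as at the end of Appendix B.

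### A.4 The case $\theta=0$

We use (A.5) and choose $T$ as before. Now $\Theta\equiv0$, so $H'=U$ on both sides of the switching manifold. At a zero $\tau_*$ of $H$ with $U=U_*<0$, the solution enters $H<0$, where $\nu=1/(\beta\varepsilon)$. In the time $J=(\tau-\tau_*)/(\beta\varepsilon)$ the equations are smooth up to $\varepsilon=0$, with $dX/dJ=\mathbf b+O(\varepsilon)$. Since $\mathbf{cAb}=k'(0)$,
$$
\frac{H}{\beta\varepsilon J}=\frac1J\int_0^JU\,dJ'=U_*+\tfrac12k'(0)J+O(\varepsilon).
$$
This smooth function has a simple zero at $J=-2U_*/k'(0)+O(\varepsilon)$, where $U>0$. So the excursion is a smooth map, equal to $X\mapsto X+J\mathbf b$ at $\varepsilon=0$. Composing finitely many excursions and free flights gives (6) and the $C^r$ estimate.

Put $u=\sqrt{2p}$. A time $t$ after the first impact,
$$
H=\tfrac12t^2+u\,[\,2k(t)/k'(0)-t\,].
$$
The bracket is positive on some interval $(0,t_0]$. For $t\ge t_0$ the term $t^2/2$ dominates if $u$ is small. So for small $p$ there is exactly one impact. ∎

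## Appendix B. Proof of Theorem 2

The filter (9) has $k=1+\sum c_je^{-jt}$. We first construct a smooth kernel for which (4) has exactly two sliding intervals. The first interval records the depth. Its delayed effect on $H$ then produces a second interval with the required impulse.

**The kernel.** Write $u=\sqrt{2p}\in[u_1,u_2]$. Choose $\theta\ge1$ so that $\psi=\theta\varphi-p$ is positive on $[p_1,p_2]$. Extend $\psi$ smoothly, with compact support in $(0,\infty)$. Let $\kappa_1(t)=-\psi'(t^2/2)$ for $t\ge0$ and $\kappa_1=0$ for $t<0$. Choose $L\ge u_2$ with $\operatorname{supp}\kappa_1\subset[0,L]$. The function
$$
\Psi(a,p)=\int_0^u\kappa_1(a+t)\,t\,dt
$$
satisfies $\Psi(0,p)=-\psi(p)$ and vanishes for $|a|\ge L$.

Fix $C_0>\sup(|\Psi|+|\partial_a^2\Psi|)$, put $D=u_1/4$, and take $T\ge10L$ with $T^2/8>C_0$. Choose two smooth cut-off functions with values in $[0,1]$:

- $\chi_1$ is supported in $[-D,D]$ and equals $1$ on $[-D/2,D/2]$.
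- $\chi_2$ has compact support in $(T/2,\infty)$, vanishes on $[T-D,T+2L]$, and equals $1$ on $[T-2L,T-2D]\cup[3T/2,3T]$.

For $\Lambda_1>C_0\max(1,8/D^2)$ and $\Lambda_2>0$, put
$$
Y(t)=\tfrac12\chi_1(t-T)\big[\Lambda_1(t-T)^2-t^2\big],\qquad 
\kappa=\kappa_1(\cdot-T)+Y''+\Lambda_2\chi_2,\qquad k=\theta(1+\kappa).
$$
Then $k=\theta$ on $[0,T/2]$. We fix $\Lambda_1$ first and $\Lambda_2$ afterwards.

**The first sliding interval.** On $[-u,0]$ problem (4) is solved by $\nu=-\tau/\theta$, with impulse $p/\theta$. From $\tau=0$ until the next contact, $H$ equals
$$
W(\tau)=\tfrac12\tau^2+\int_0^u\kappa(\tau+t)\,t\,dt=\tfrac12\tau^2+Y(\tau)+\Psi(\tau-T,p)+Q(\tau),
$$
where integration by parts gives
$$
Q(\tau)=uY'(\tau+u)-Y(\tau+u)+\Lambda_2\int_0^u\chi_2(\tau+t)\,t\,dt .
$$
The first two terms of $Q$ vanish unless $\tau\in[T-2L,T-3D]$. There the integral is at least $D^2/2$. So $Q\ge0$ everywhere for large $\Lambda_2$. Also $Q=0$ for $|\tau-T|\le D$.

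**The second sliding interval.** For $\tau>0$ there are three ranges.

- If $|\tau-T|\ge L$, then $W\ge\tau^2/2>0$.
- If $D/2\le|\tau-T|\le L$, then $\tau^2/2+Y$ is a convex combination of $\tau^2/2$ and $\Lambda_1(\tau-T)^2/2$. Both exceed $C_0$, so $W>0$.
- If $a=\tau-T$ satisfies $|a|\le D/2$, then $W=\frac12\Lambda_1a^2+\Psi(a,p)$. This has positive second derivative and is negative at $a=0$.

Hence $W$ has a simple first positive zero $\tau^-$, followed by a non-degenerate strict global minimum at $\tau^+$. On $[\tau^-,\tau^+]$ the solution is $\nu=-W'/\theta$.

The minimizer solves $a=-\partial_a\Psi/\Lambda_1$. Therefore $W(\tau^+)=-\psi(p)+O(1/\Lambda_1)$ in $C^r$, independently of $\Lambda_2$. The total impulse of the two intervals is
$$
\frac{p-W(\tau^+)}{\theta}=\varphi(p)+O(1/\Lambda_1)\quad\text{in }C^r.
$$
Take $\Lambda_1$ so large that the error is below $\eta/2$.

**No further contact.** For $\tau>\tau^+$,
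$$
H=W(\tau)-W(\tau^+)+\theta\int_{\tau^-}^{\tau^+}\kappa(\tau-\tau')\nu(\tau')\,d\tau' .
$$
We have $\kappa\ge0$ outside $[T-L,T+L]$, so the last term is non-negative unless $|\tau-2T|\le2L$. In that range it has a lower bound independent of $\Lambda_2$, while $W\ge\Lambda_2p_1$. So $H>0$ for large $\Lambda_2$, and all depths in $[p_1,p_2]$ are regular.

**Approximation by exponential sums.** By (A.4) we can change $k$ to equal $1$ for very large $t$, without increasing $\|k\|_\infty$ or changing $\nu$. Then $k(t)=1+G(e^{-t})$, where $G$ is smooth on $[0,1]$ and vanishes near $0$. Approximate $G$ in $C^{r+3}$ by a polynomial without constant term. This gives kernels of the form (9) that converge to $k$ uniformly on $[0,\infty)$ with $r+3$ derivatives.

On each sliding interval $\nu$ solves the linear Volterra equation $k(0)\nu+k'*\nu=-\tau$. The endpoints are simple zeros of $H$ and of $\nu$. Apply the implicit function theorem to the two intervals in turn. The endpoints and impulses, as $C^r$ functions of $p$, depend continuously on the kernel. The strict inequalities persist on bounded intervals, and (A.4) covers large $\tau$. By uniqueness, these are the solutions of (4). This proves the first claim.

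For the second, take $q>\max\Phi$ and $\varphi(p)=p+(q-\Phi(p))/\rho>0$. With $I=\varphi$ the map (8) equals $\Phi$. Apply the first claim with a smaller tolerance, and then Theorem 1. ∎

## Appendix C. Proof of Theorem 3

**Part 1.** We evaluate a Laplace transform at the zero, as in the classical undershoot argument of linear control [13]. Let $u=\sqrt{2p}>1/\sigma$ and suppose $I(p)<\infty$. Since $K(\sigma)=0$, the integral of $e^{-\sigma\tau}(k*\nu)$ vanishes. Hence
$$
0\le\int_{-u}^\infty e^{-\sigma\tau}H\,d\tau=\int_{-u}^\infty e^{-\sigma\tau}\big(\tfrac12\tau^2-p\big)\,d\tau=e^{\sigma u}\,\frac{1-\sigma u}{\sigma^3}<0,\tag{C.1}
$$
a contradiction.

**Part 2.** We use the variables of (A.5), from the first contact $\tau_0=-u+o(1)$ up to $\tau_1=s_0/(2\varepsilon)$. Put
$$
E=H-\big(\tfrac12\tau^2-p+k*\nu\big).
$$
Estimate (A.7) holds on every fixed interval, whether or not $I(p)$ is finite. So $E\to0$ locally uniformly.

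By (A.3), the coefficients of (A.1) differ from their values at the origin by $O(\varepsilon(1+|\tau|))$, while $|X|$ and $\int\nu$ are $O(1/\varepsilon)$. Variation of constants then shows that $\xi_1+\tilde c\zeta$ differs from $-p+k*\nu$ by $O(1+|\tau|)$. Hence $|E|\le C(1+\tau^2)$.

The integral of $e^{-\sigma\tau}(k*\nu)$ over $[\tau_0,\tau_1]$ is minus its integral over $[\tau_1,\infty)$, which is $O(\varepsilon^{-1}e^{-\sigma\tau_1})$. By dominated convergence, $\int_{\tau_0}^{\tau_1}e^{-\sigma\tau}H\,d\tau$ tends to the negative number in (C.1).

So for small $\varepsilon$ the solution enters $h<0$, and at some time both $h<0$ and $\dot h<0$. At that time $\lambda=1$, and (A.1) gives
$$
\dot h=\theta+O(\sqrt\varepsilon)+O(|z|/\varepsilon).
$$
Thus $|z|\ge\varepsilon/C$. By (A.2), $\mathcal N\ge\varepsilon/C$ with a larger $C$, and $w_1$ has grown by at least $\mathcal N/2$. The upper bound is (A.3). Both bounds survive the global passage because $M$ is invertible.

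**Part 3.** Let $p_c\in(0,1/(2\sigma^2)]$ be the smallest depth with $I=\infty$. The map (8) equals $\rho p+q$ for $p\le0$, and $F(0)=q>p_c$. By continuity of $I$, $F(p)\to-\infty$ as $p\uparrow p_c$.

Choose $\eta>0$ with $q-\rho\eta>p_c$, and $p'\in(0,p_c)$ with $F(p')<-q/\rho-1$. Put
$$
\mathcal J_0=[0,p'],\qquad \mathcal J_1=[-q/\rho-1,-\eta].
$$
The endpoints of $\mathcal J_0$ are mapped strictly to opposite sides of $\mathcal J_0\cup\mathcal J_1$. Those of $\mathcal J_1$ are mapped strictly to opposite sides of $\mathcal J_0$.

On the disjoint boxes $B_i=\mathcal J_i\times\{|\zeta|\le1\}$, the map $P_\varepsilon$ is continuous and uniformly close to $(F,0)$. So for $(i,j)\ne(1,1)$, every curve in $B_i$ joining its two ends has a subcurve whose image joins the two ends of $B_j$ inside $B_j$ (compare [11]). By compactness, every itinerary without two consecutive $1$'s is realized. The points that stay in $B_0\cup B_1$ with such itineraries form a compact invariant set. It factors onto the golden mean shift, whose entropy is $\log\frac{1+\sqrt5}{2}$. ∎

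## Appendix D. Proof of Theorem 4

The argument adapts the energy method for passive complementarity systems [4]. By (10), the function $k(|t|)-1$ has a non-negative Fourier transform and is therefore positive definite. Hence $\theta\ge1$. Moreover, for integrable $\phi$ with compact support,
$$
\int\phi\,(k*\phi)=\frac12\iint k(|\tau-\tau'|)\,\phi(\tau)\phi(\tau')\,d\tau\,d\tau'\ge\frac12\Big(\int\phi\Big)^2 .\tag{D.1}
$$
Take for $\phi$ the restriction of $\nu$ to $\tau\le T$. Then $0=\int\phi H\ge-pN(T)+\frac12N(T)^2$. So $I(p)\le2p$ for $p>0$.

Next take two solutions of (A.5) with the same $q$ and the same small $\varepsilon\ge0$. Let their initial points lie in a fixed bounded part of the cross-section, at distance $\mathcal D=\max(|\Delta\xi|,|\Delta\zeta|)$. At $\tau=-T$ the difference $\Delta\zeta$ is a negligible multiple of $\mathcal D$. Variation of constants and (A.7) give
$$
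\Delta H=-\Delta p+k*\Delta\nu+O(\varepsilon\mathcal D),\qquad\int|\Delta\nu|\le C\mathcal D.
$$
Complementarity gives $\Delta\nu\,\Delta H\le0$. Integrating this and using (D.1), we obtain with $\Delta N=\int\Delta\nu$
$$
\tfrac12(\Delta N)^2-\Delta p\,\Delta N\le C\varepsilon\mathcal D^2,
\qquad\text{that is,}\qquad
(\Delta p-\Delta N)^2\le(\Delta p)^2+2C\varepsilon\mathcal D^2 .
$$
At $\varepsilon=0$ this says that $p-I(p)$ has Lipschitz constant at most $1$.

For $\varepsilon>0$ the depths after the local passage differ by $\Delta p-\Delta N+O(\varepsilon\mathcal D)$. If $n=2$, the global passage multiplies this difference by $\rho+O(\varepsilon)$ and makes $\Delta\zeta$ negligible. This gives the Lipschitz bound for $P_\varepsilon$.

Finally, $|F(p)|\le\rho R+|q|<R$ for $|p|\le R$. By Theorem 1, $P_\varepsilon$ maps $\{|\xi|,|\zeta|\le R\}$ into itself, and the contraction principle completes the proof. ∎
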